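\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}

\begin{document}

\title{Multigraph Tur\'an densities are undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, for every $q\geq 4$, no algorithm can decide whether a given finite family has Tur\'an density $3$ among multigraphs with edge multiplicities at most $q$. The algorithmic solution that Brown, Erd\H{o}s and Simonovits found for $q=2$ therefore does not extend to general multiplicities.
\end{abstract}

\maketitle

\section{Introduction}

For $q\in\mathbb{N}$, a \emph{$q$-multigraph} $G$ is a finite vertex set together with a multiplicity $m_G(uv)\in\{0,1,\dots,q\}$ for each pair of distinct vertices. We write $e(G)$ for the sum of these multiplicities and say that $G$ \emph{contains} $F$ if there is an injection $\varphi\colon V(F)\to V(G)$ with $m_G(\varphi(u)\varphi(v))\geq m_F(uv)$ for all pairs $uv$. For a family $\cF$, let $\ex_q(n,\cF)$ be the largest value of $e(G)$ over the $q$-multigraphs $G$ on $n$ vertices that contain no member of $\cF$. By averaging, $\ex_q(n,\cF)/\binom n2$ is non-increasing in $n$, and its limit
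\[
\pi_q(\cF)=\lim_{n\to\infty}\frac{\ex_q(n,\cF)}{\binom n2}
\]
is the \emph{Tur\'an density} of $\cF$.

For $q=1$, the theorem of Erd\H{o}s, Stone and Simonovits~\cite{ES46,ES66} expresses this density in terms of the chromatic numbers of the members of $\cF$. No such formula is known for $q=2$, but Brown, Erd\H{o}s and Simonovits~\cite{BES73,BES85} developed a theory that replaces it. They showed that there is always an asymptotically extremal construction described by a finite matrix, that the possible densities form a well-ordered set, and that the problem can be solved mechanically.

\begin{theorem}[Brown, Erd\H{o}s and Simonovits]\label{thm:bes}
There is an algorithm that takes a finite family $\cF$ of $2$-multigraphs and returns the rational number $\pi_2(\cF)$.
\end{theorem}

Sidorenko~\cite{S93} later gave bounds on the size of the matrices involved. Whether the theory carries over to higher multiplicities is a problem going back to the work of Brown, Erd\H{o}s and Simonovits (see~\cite{BS84} and the survey~\cite{BS02}). R\"odl and Sidorenko~\cite{RS95} proved that the densities are not well-ordered when $q\geq4$. This does not rule out an algorithm, and to our knowledge the algorithmic question has remained open for every $q\geq 3$. We answer it in the negative for all $q\geq4$.

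\begin{theorem}\label{thm:main}
For every integer $q\geq4$, there is no algorithm that takes a finite family $\cF$ of $q$-multigraphs and decides whether $\pi_q(\cF)=3$.
\end{theorem}

Our method does not reach $q=3$. For directed graphs, however, no case is left over. Theorem~\ref{thm:bes} was proved in the more general setting of digraphs with at most one arc in each direction between two vertices, and we show that it fails as soon as two are allowed. We again normalise the number of arcs by $\binom n2$.

\begin{corollary}\label{cor:digraphs}
For every integer $q\geq2$, it is undecidable whether a given finite family has Tur\'an density $3$ among digraphs with at most $q$ arcs in each direction between two vertices.
\end{corollary}

Indeed, given a finite family $\cF$ of $4$-multigraphs, forbid every orientation of a member of $\cF$ and every orientation of a pair of multiplicity $5$. Each $4$-multigraph can be oriented with at most two arcs in each direction between any two vertices, so the resulting extremal number equals $\ex_4(n,\cF)$.

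Since the halting problem is undecidable, Theorem~\ref{thm:main} follows from the next statement.

\begin{theorem}\label{thm:extended}
Given an integer $q\geq4$ and a Turing machine $M$, one can compute a finite family $\cF$ of $q$-multigraphs with the following properties:
\begin{enumerate}
\item[I.] If $M$ halts on the empty input, then $\pi_q(\cF)>3$.
\item[II.] If $M$ does not halt on the empty input, then $\pi_q(\cF)=3$.
\end{enumerate}
\end{theorem}

Our construction has a parallel in the work of Conlon and Sch\"ulke~\cite{CS1,CS2} on accumulation points of hypergraph Tur\'an densities (see~\cite{ADLY,LP} for later work on these sets of densities). They separate densities without computing them by using a \emph{ladder}, a chain of small configurations each of which leads to the next. In a finite host, a ladder must either close up or stop. Where it stops, it leaves a loose end, and filling in this loose end increases the density by a positive amount whose size is irrelevant. We borrow their term for our own configurations, which also either close up or stop. Our ladders are three-dimensional and carry out one step of $M$ per rung. The forbidden family allows all loose ends to be filled only once $M$ has halted, and it is balanced so that a single loose end, however distant, keeps the density at $3$.

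Some of our ingredients have a history. The passage from multigraph densities to eigenvalues of graphs is in the spirit of~\cite{RS95,S93}, and the simulation of a machine by local rules on a grid comes from the theory of tilings~\cite{B66}. Undecidability results of a related flavour are known for inequalities between homomorphism densities~\cite{HN11} and for spectral gaps of lattice Hamiltonians~\cite{CPW15}.

\section{Preliminaries}

The word \emph{graph} will always mean a finite simple graph, and subgraphs need not be induced. For a graph $\Gamma$ and $x\in\mathbb{R}^{V(\Gamma)}$, set
\begin{equation}\label{eq:Q}
Q_\Gamma(x)=3\sum_{v}x_v^2-2\sum_{uv\in E(\Gamma)}x_ux_v
=\sum_{uv\in E(\Gamma)}(x_u-x_v)^2+\sum_v\big(3-d_\Gamma(v)\big)x_v^2\,.
\end{equation}
We call $\Gamma$ \emph{supercritical} if $Q_\Gamma(x)<0$ for some $x$, that is, if the largest eigenvalue of its adjacency matrix exceeds $3$. Replacing each entry by its absolute value, we may always take such an $x$ to be non-negative. By~\eqref{eq:Q}, a graph of maximum degree at most $3$ is not supercritical.

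For a graph $H$, let $H^*$ be the multigraph on $V(H)$ in which the edges of $H$ have multiplicity $4$ and all other pairs have multiplicity $1$. Our first lemma rests on the symmetrisation argument of Motzkin and Straus~\cite{MS65}.

\begin{lemma}\label{lem:reduction}
Let $q\geq4$ and let $\cH$ be a family of graphs, each with at least one edge. Let $\cF$ consist of all $H^*$ with $H\in\cH$ and, if $q\geq5$, a single pair of multiplicity $5$. Then $\pi_q(\cF)\geq3$, and the inequality is strict if and only if some $\cH$-free graph is supercritical.
\end{lemma}

\begin{proof}
Giving every pair multiplicity $3$ shows that $\pi_q(\cF)\geq3$. Suppose that $\Gamma$ is $\cH$-free and $Q_\Gamma(x)<0$, where $x$ is non-negative and its entries sum to $1$. Split $n$ vertices into classes $V_v$ of size $x_vn+O(1)$. Use multiplicity $0$ inside the classes, $4$ between $V_u$ and $V_v$ when $uv\in E(\Gamma)$, and $3$ elsewhere. A copy of $H^*$ would meet each class at most once and so give a copy of $H$ in $\Gamma$. The multigraph is therefore $\cF$-free, and its density tends to
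\[
3\Big(1-\sum_vx_v^2\Big)+2\sum_{uv\in E(\Gamma)}x_ux_v=3-Q_\Gamma(x)>3\,.
\]

Conversely, suppose that no $\cH$-free graph is supercritical and let $G$ be an $\cF$-free $q$-multigraph on $n$ vertices. Among the non-negative vectors with sum $1$ that maximise $P(x)=2\sum_{uv}m_G(uv)x_ux_v$, choose one with minimal support $W$. Every pair in $W$ has positive multiplicity. Otherwise, $P$ would be affine as weight is moved between the two vertices of the pair, and one of them could be removed from the support. Hence the graph $\Gamma$ formed by the pairs of multiplicity $4$ in $W$ is $\cH$-free. All other pairs in $W$ have multiplicity at most $3$, so $2e(G)/n^2\leq P(x)\leq3-Q_\Gamma(x)\leq3$.
\end{proof}

A \emph{cap} is the graph obtained from $K_4$ by subdividing one edge. Its \emph{root} is its vertex of degree $2$. The next lemma will let us place a graph as close to the supercritical threshold as we wish.

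\begin{lemma}\label{lem:S}
Given a rational $\varepsilon_0>0$, one can construct a number $\varepsilon\in(0,\varepsilon_0]$ and a connected graph $S$ with a root $o$ of degree $3$ such that $S$ has maximum degree $3$, has no cycle of length more than $5$, and satisfies
\[
Q_S(x)\geq(1-\varepsilon)x_o^2
\]
for all $x$, with equality for some $x$ with $x_o=1$.
\end{lemma}

\begin{proof}
For a rooted graph $T$ of maximum degree at most $3$, let $t(T)$ be the minimum of the positive semidefinite form $Q_T$ over the vectors that equal $1$ at the root. Suppose that $T$ is obtained by joining a new root to the roots of disjoint graphs $U_1,\dots,U_k$ with $t(U_i)>0$. Then
\begin{equation}\label{eq:rec}
t(T)=3+\sum_{i=1}^k\min_{y\in\mathbb{R}}\big(t(U_i)y^2-2y\big)=3-\sum_{i=1}^k\frac1{t(U_i)}\,.
\end{equation}

By~\eqref{eq:Q}, a cap has $t=1$. Let $T_0$ be $K_4$ minus an edge, rooted at a vertex of degree $2$. By symmetry and convexity, $t(T_0)$ is the minimum of $3+4y^2+3z^2-4y-4yz$, which is $3/2$. Let $T_{j+1}$ be obtained by joining a new root to the roots of two copies of $T_j$. By~\eqref{eq:rec} and induction, $t(T_j)=(2^{j+1}+1)/(2^j+1)$. Finally, form $S$ by joining a new root $o$ to the roots of a cap and of two copies of $T_j$. Then
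\[
t(S)=2-\frac2{t(T_j)}=1-\frac1{2^{j+1}+1}\,,
\]
and it suffices to take $j$ large.
\end{proof}

Lastly, we need the well-known fact that effective resistances in a three-dimensional cube are bounded independently of its size (see, for example,~\cite{CRRST}). We include a proof in order to have an explicit constant.

\begin{lemma}\label{lem:grid}
Let $y\colon\{0,\dots,L\}^3\to\mathbb{R}$ and let $\mathcal{E}(y)$ be the sum of $(y_b-y_c)^2$ over all edges $bc$ of the grid. Then $|y_a-y_{a'}|\leq34\sqrt{\mathcal{E}(y)}$ for all $a$ and $a'$.
\end{lemma}

\begin{proof}
Let $K$ be a subcube with $m$ points on each side. Join each ordered pair $b,c\in K$ by the path that corrects the three coordinates in turn. These paths have fewer than $3m$ edges and each edge lies on at most $m^4$ of them. The Cauchy--Schwarz inequality then gives $\sum_{b,c\in K}(y_b-y_c)^2\leq3m^5\mathcal{E}(y)$. If $K'\subseteq K$ is a subcube with at least $m/2$ points on each side, it follows that the averages of $y$ over the two cubes satisfy
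\[
(\bar y_{K'}-\bar y_K)^2\leq\frac1{|K'||K|}\sum_{b,c\in K}(y_b-y_c)^2\leq\frac{24}{m}\,\mathcal{E}(y)\,.
\]
Apply this along a chain of subcubes $\{a\}=K_0\subsetneq K_1\subsetneq\cdots$ that ends with the whole grid, where $K_j$ has $\min\{2^j,L+1\}>2^{j-1}$ points on each side. We find that $y_a$ differs from the overall average by at most
\[
\sqrt{24\,\mathcal{E}(y)}\,\sum_{j\geq1}2^{-(j-1)/2}\leq17\sqrt{\mathcal{E}(y)}\,.
\]
The same holds for $y_{a'}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:extended}}

We may assume that $M$ has one tape, whose squares are numbered $0,1,2,\dots$, that it starts on square $0$ and never tries to move to the left of it, and that its configuration stays fixed once it has halted. At any time, a square is described by a \emph{symbol} from a finite set $\Sigma$, which records its content and, if the head is there, the state. Let $\beta$ be the symbol of a blank square without the head and let $\alpha$ be the symbol of square $0$ at time $0$. A symbol is \emph{active} if it records the head in a non-halting state. There is a function $\Phi\colon\Sigma^3\to\Sigma$ that gives the next symbol of a square from the current symbols of its left neighbour, itself and its right neighbour. The missing neighbour of square $0$ is read as $\beta$.

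We first define the pieces from which our ladders are built. A \emph{type} consists of a set $D\subseteq\{\pm1,\pm2,\pm3\}$ that meets $\{i,-i\}$ for each $i\in[3]$, a symbol $\sigma\in\Sigma$, and a label \emph{marked} or \emph{unmarked}, subject to the following conditions.
\begin{enumerate}[label=(T\arabic*)]
\item\label{T1} If $-2\notin D$, then $\sigma=\alpha$ when $-1\notin D$ and $\sigma=\beta$ when $-1\in D$.
\item\label{T2} If $2\notin D$, then $\sigma$ is not active.
\item\label{T3} If $D=\{1,2,3\}$, then the type is marked. If the type is marked, then $D$ contains either all or none of $1,2,3$.
\end{enumerate}
The \emph{ports} of a type are the elements of $D$, together with an extra port $0$ when $D=\{1,2,3\}$. Each type therefore has between three and six ports.

Number the types $1,2,\dots$ and suppose that the $k$th type has $p$ ports. Its \emph{gadget} is obtained from a cycle of length $200+k$ as follows. Name the vertices in positions $2,4,\dots,2^p$ after the ports, in some fixed order, and join every other vertex of the cycle to the root of its own new cap. No two ports are adjacent. Moreover, they divide the cycle into at least three arcs, all of different lengths, so every automorphism of the gadget fixes the cycle pointwise.

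Let $r$ be the largest number of vertices in a gadget. Let $S$ and $\varepsilon$ be given by Lemma~\ref{lem:S} with
\[
\varepsilon_0=\frac1{15000\,r}\,.
\]
Note that $r$ does not depend on $S$.

A \emph{cell} of a graph $\Gamma$ is a subgraph isomorphic to a gadget. By the above, a cell $C$ has a well-defined type, symbol $\sigma(C)$ and port vertices. If $i\in[3]$ and port $i$ of a cell $C$ is adjacent to port $-i$ of a cell $C'$, we call this edge a \emph{link} in direction $i$ and write $C'=C+e_i$ and $C=C'-e_i$. A vertex is \emph{loose} if it has degree at most $2$. Let $\Gamma^\circ$ be the graph obtained by deleting from $\Gamma$ all vertices of degree at least $4$. A cell or vertex of $\Gamma^\circ$ is \emph{safe} if no loose vertex of $\Gamma$ lies within distance $r$ of it in $\Gamma^\circ$.

We say that $\Gamma$ is \emph{legal} if it obeys the following rules. The first two ensure that $C+e_i$ and $C-e_i$ are unique when they exist.
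\begin{enumerate}[label=(L\arabic*)]
\item\label{L1} All degrees are at most $4$ and at most one vertex has degree $4$.
\item\label{L2} Distinct cells are vertex-disjoint and no cell contains a vertex of degree $4$.
\item\label{L3} For distinct $i,j\in[3]$, if $C+e_i$ exists, then it has the same ports among $\pm j$ as $C$. If $(C+e_i)+e_j$ and $(C+e_j)+e_i$ both exist, then they are equal.
\item\label{L4} If $C$ is marked and $((C+e_1)+e_2)+e_3$ exists, then it is marked.
\item\label{L5} Suppose that $C+e_2$ exists and that, for each sign, $C\pm e_1$ exists if $C$ has port $\pm1$. Then
\[
\sigma(C+e_2)=\Phi\big(\sigma(C-e_1),\sigma(C),\sigma(C+e_1)\big)\,,
\]
where $\sigma(C\pm e_1)$ is read as $\beta$ if $C$ has no port $\pm1$.
\item\label{L6} If a safe cell $C$ has port $i\in[3]$, then $C+e_i$ exists.
\item\label{L7} If a vertex $o$ has degree $4$, then it has a neighbour $w$ such that
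\begin{enumerate}[label=(\alph*)]
\item the component of $o$ in $\Gamma-ow$ does not contain $w$ and has an embedding into $S$ that sends $o$ to the root, and
\item if $w$ is safe, then it is port $0$ of a cell.
\end{enumerate}
\end{enumerate}

Although \ref{L6} and \ref{L7} demand the presence of edges, legality can be expressed by forbidding subgraphs.

\begin{lemma}\label{lem:finite}
One can compute a finite family $\cH$ of graphs, each with at least one edge, such that a graph is legal if and only if it is $\cH$-free.
\end{lemma}

\begin{proof}
We first show that a subgraph $\Gamma'$ of a legal graph $\Gamma$ is legal. Cells and links of $\Gamma'$ are cells and links of $\Gamma$, so $\Gamma'$ obeys \ref{L1}--\ref{L5}. If $o$ has degree $4$ in $\Gamma'$, then all of its edges in $\Gamma$ are present, and \ref{L7}(a) holds with the same $w$.

Now let $X$ be either this vertex $w$ or a cell of $\Gamma'$, and suppose that $X$ is safe in $\Gamma'$. In both cases, $X$ lies in $\Gamma^\circ$. Consider a path of length at most $r$ in $\Gamma^\circ$ that starts in $X$. By induction along the path, it lies in $(\Gamma')^\circ$ and each of its vertices has degree exactly $3$ in $\Gamma'$, and hence has the same neighbours in $\Gamma'$ as in $\Gamma$. It follows that $X$ is safe in $\Gamma$. The cell that \ref{L6} or \ref{L7}(b) provides in $\Gamma$ has all of its vertices within distance $r$ of $X$ in $\Gamma^\circ$. It therefore lies in $\Gamma'$, as does the link in the case of \ref{L6}. Thus $\Gamma'$ is legal.

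Next, set $\rho=|V(S)|+5r$. We claim that every illegal graph has an illegal subgraph on at most $4^{\rho+1}$ vertices. A violation of \ref{L1} is witnessed by at most ten vertices, so assume that \ref{L1} holds. A violation of one of \ref{L2}--\ref{L6} involves only cells, links and degrees within distance $4r$ of some vertex, so it persists in the subgraph induced by the ball of radius $\rho$ about that vertex. A violation of \ref{L7} likewise persists in the ball of radius $\rho$ about $o$. Indeed, the component in (a) either lies entirely in this ball or has more than $|V(S)|$ vertices within distance $|V(S)|$ of $o$, while (b) depends only on the ball of radius $r+2$. These balls have at most $4^{\rho+1}$ vertices, which proves the claim.

We may therefore let $\cH$ consist of all illegal graphs on at most $4^{\rho+1}$ vertices. This family is computable, and its members have edges because edgeless graphs are legal.
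\end{proof}

Let $\cF$ be the family obtained from $\cH$ in Lemma~\ref{lem:reduction}. It remains to show that a supercritical legal graph exists if and only if $M$ halts.

A \emph{ladder of length $L$} in a legal graph is a family of cells $C_a$, indexed by $a\in\{0,\dots,L\}^3$, such that $C_0$ has port $0$ and $C_{a+e_i}=C_a+e_i$ whenever both indices are in this range. Here $e_1,e_2,e_3$ also denote the standard basis of $\mathbb{Z}^3$. We think of the sets $\{C_a:\max_i a_i=t\}$ as its rungs. The ladder is \emph{closed} if $C_{(L,L,L)}$ has none of the ports $1,2,3$. In Part~I, we turn a halting computation into a closed ladder with no loose vertex and show that attaching it to $S$ gives a supercritical graph. In Part~II, we show that if $M$ does not halt, then every maximal ladder has a loose vertex nearby, and that this one vertex cancels the gain from $S$.

\subsection{Part I}
Suppose that $M$ halts within $L\geq1$ steps. For each $a\in\{0,\dots,L\}^3$, take a new copy $C_a$ of the gadget of the following type. It has port $-i$ if and only if $a_i>0$, it has port $i$ if and only if $a_i<L$, its symbol is that of square $a_1$ at time $a_2$, and it is marked if and only if $a_1=a_2=a_3$. These choices satisfy \ref{T1}--\ref{T3}. Whenever $a_i<L$, join port $i$ of $C_a$ to port $-i$ of $C_{a+e_i}$. Finally, add a copy of $S$ and join its root $o$ to port $0$ of $C_0$, which we call $w$. Let $\Gamma$ be the resulting graph. The vertex $o$ has degree $4$, the other vertices of $S$ have degree at most $3$, and every vertex outside $S$ has degree exactly $3$.

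We check that $\Gamma$ has no cells other than the $C_a$. Let $\Gamma_0$ be the subgraph formed by the long cycles of the $C_a$ and the edges joining their ports. The latter edges form a matching between different cycles, so $\Gamma_0$ is triangle-free. The graph $S$ and the caps of the $C_a$ are attached to $\Gamma_0$ by bridges. Since a cap is $2$-connected and contains a triangle, every cap in $\Gamma$ is either one of those attached to $\Gamma_0$ or lies in $S$.

Now let $C$ be any cell and let $Z$ be its long cycle. As $Z$ has length more than $5$, it lies in $\Gamma_0$. Each vertex of $Z$ that is not a port of $C$ has a cap attached to it, so it is not a port of any $C_a$. Every edge of $Z$ has such a vertex as an end, so $Z$ uses no edge between two ports and must be the long cycle of some $C_a$. Its length determines the type, so $C$ and $C_a$ have the same number of caps, and $C=C_a$.

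It is now immediate that $\Gamma$ is legal. For \ref{L5}, we use that square $L+1$ has symbol $\beta$ up to time $L$, since the head moves at most one square per step.

Choose $x$ on $S$ with $x_o=1$ and $Q_S(x)=1-\varepsilon$, and set $x_v=1$ for all $v\notin V(S)$. In the last expression in~\eqref{eq:Q}, the edge $ow$ and all terms outside $S$ contribute nothing, while the coefficient of $x_o^2$ is one less than it is in $S$. Hence
\[
Q_\Gamma(x)=Q_S(x)-1=-\varepsilon<0\,.
\]
So $\Gamma$ is supercritical, and $\pi_q(\cF)>3$ by Lemmas~\ref{lem:reduction} and~\ref{lem:finite}.

\subsection{Part II}
Suppose that $M$ does not halt. Let $\Gamma$ be legal and let $x$ be a non-negative vector on $V(\Gamma)$. We must show that $Q_\Gamma(x)\geq0$, and we may assume that $\Gamma$ has a vertex $o$ of degree $4$.

Let $w$ be as in \ref{L7}, let $S'$ be the component of $o$ in $\Gamma-ow$, and let $B=\Gamma-V(S')$. The only edge between $S'$ and $B$ is $ow$, so every vertex that can be reached from $w$ in $\Gamma^\circ=\Gamma-o$ lies in $B$. By~\eqref{eq:Q}, we have $Q_\Gamma(x)=Q_{S'}(x)-x_o^2+\Delta$, where
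\[
\Delta=(x_o-x_w)^2+\sum_{uv\in E(B)}(x_u-x_v)^2+\sum_{v\in V(B)}\big(3-d_\Gamma(v)\big)x_v^2
\]
is a sum of non-negative terms. Regard $S'$ as a subgraph of $S$ and extend $x$ from $S'$ to $S$ by zeros. Since $x$ is non-negative, adding edges cannot increase the form, so Lemma~\ref{lem:S} gives $Q_{S'}(x)\geq(1-\varepsilon)x_o^2$. Therefore $Q_\Gamma(x)\geq\Delta-\varepsilon x_o^2$, and it is enough to prove that
\begin{equation}\label{eq:goal}
x_o^2\leq15000\,r\Delta\,.
\end{equation}

If $w$ is not safe, then $B$ contains a path of length at most $r$ from $w$ to a loose vertex $v$. Writing $x_o$ as the sum of $x_o-x_w$, the differences along this path and $x_v$, we get $x_o^2\leq(r+2)\Delta$ from the Cauchy--Schwarz inequality. We may thus assume that $w$ is safe, so that it is port $0$ of a cell $C_0$.

Consider any ladder that starts at $C_0$. The cell $C_a$ has port $-i$ if $a_i>0$. If $a_i=0$, then it is reached from $C_0$ by links in directions other than $i$, so by \ref{L3} it does not have this port. Hence $a_i$ is the number of times that $e_i$ can be subtracted from $C_a$. In particular, the cells of the ladder are distinct, and so they are disjoint by \ref{L2}. As $\Gamma$ is finite, we can fix a ladder starting at $C_0$ whose length $L\geq0$ is maximal.

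This ladder is not closed. If it were, then by \ref{L3} no cell $C_a$ with $a_i=L$ would have port $i$. By \ref{T1}, \ref{L5} and induction on $a_2$, the symbol of $C_{(a_1,a_2,0)}$ would then be that of square $a_1$ at time $a_2$. At time $L$, the head is on one of the squares $0,\dots,L$, and by \ref{T2} none of these would have an active symbol. This would mean that $M$ halts.

By \ref{T3} and \ref{L4}, the cell $C_{(L,L,L)}$ is marked. Since the ladder is not closed, this cell has all of the ports $1,2,3$. By \ref{L3}, so does every cell of the ladder.

We claim that some loose vertex lies within distance $3r$ of a cell of the ladder in $\Gamma^\circ$. Suppose not. Whenever two cells are linked, every vertex of one is within distance $r$ of the other. Hence every cell that can be reached from the ladder by at most two links is safe. We now add a rung, defining $C_a$ for the remaining $a\in\{0,\dots,L+1\}^3$ in order of increasing $a_1+a_2+a_3$. Let $j$ be any index with $a_j>0$. The $j$th coordinate of $a-e_j$ is at most $L$, so $C_{a-e_j}$ is reached from a cell of the original ladder by at most two links, in directions other than $j$. It is therefore safe and has port $j$, so $C_{a-e_j}+e_j$ exists by \ref{L6}. If also $a_i>0$ for some $i\neq j$, then \ref{L3}, applied to $C_{a-e_i-e_j}$, shows that $C_{a-e_j}+e_j=C_{a-e_i}+e_i$. We let $C_a$ be this common cell. The result is a ladder of length $L+1$, which contradicts maximality and proves the claim.

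Choose a vertex $p_a$ in each cell $C_a$, with $p_0=w$, and set $y_a=x_{p_a}$. For each edge $ab$ of the grid, join $p_a$ to $p_b$ by a path of length at most $2r$ that uses only $C_a$, $C_b$ and the link between them. These paths lie in $B$ and, because the cells are disjoint, no edge lies on more than six of them. The Cauchy--Schwarz inequality then gives
\[
\mathcal{E}(y)\leq12\,r\Delta\,.
\]
By the claim, some $p_a$ is joined to a loose vertex $v$ by a path in $B$ of length at most $4r$. Using Lemma~\ref{lem:grid}, we conclude that
\begin{align*}
|x_o|&\leq|x_o-x_w|+|y_0-y_a|+|x_{p_a}-x_v|+|x_v|\\
&\leq\big(1+34\sqrt{12r}+\sqrt{4r}+1\big)\sqrt{\Delta}\leq122\sqrt{r\Delta}\,.
\end{align*}
This proves~\eqref{eq:goal}. So no legal graph is supercritical, and $\pi_q(\cF)=3$ by Lemmas~\ref{lem:reduction} and~\ref{lem:finite}. \qed

\section{Concluding remarks}

The densities in Theorem~\ref{thm:extended} can be approximated to any desired accuracy. Every pair in every member of $\cF$ has positive multiplicity, so blow-ups of $\cF$-free multigraphs are $\cF$-free, and
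\[
\Big(1-\frac1n\Big)\frac{\ex_q(n,\cF)}{\binom n2}\leq\pi_q(\cF)\leq\frac{\ex_q(n,\cF)}{\binom n2}\,.
\]
It follows that, when $\pi_q(\cF)>3$, the difference cannot be bounded below by any positive computable function of $\cF$. Another consequence comes from letting $M$ search for a contradiction in ZFC. If ZFC is consistent, this gives an explicit finite family of $4$-multigraphs whose Tur\'an density is $3$, although ZFC cannot prove it. Our argument also shows that it is undecidable whether a given finite set of forbidden subgraphs forces the largest eigenvalue of a graph to be at most $3$.

The case $q=3$ remains open. There, the analogue of Lemma~\ref{lem:reduction} leads to the eigenvalue threshold $2$, and Smith's classification~\cite{Sm70} of the graphs with largest eigenvalue at most $2$ appears to leave no room for a computation. We suspect that this case is decidable. We also do not know whether Theorem~\ref{thm:main} holds when $\cF$ is required to consist of a single multigraph.

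\end{document}
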